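\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\overline{H}}
\newcommand{\bK}{\overline{K}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Sharp bounds for stable commutator length\\ in groups acting on CAT(0) cube complexes}
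\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fern\'os, Forester and Tao showed that hyperbolic elements of RAAG-like actions on CAT(0) cube complexes have stable commutator length at least $1/24$, and work of Heuer improves this to $1/2$. We show that the bound $1/2$ persists when hyperplanes are allowed to inter-osculate. None of the remaining hypotheses can be removed, and the result applies to elements that die in every right-angled Artin group. When self-osculation is also allowed, we obtain the sharp bound $1/2-1/n$, where $n$ is the least order of a self-osculation.

We then remove all hypotheses on the action. In dimension $d$, a hyperbolic element has stable commutator length at least $1/(4d(2d+1))$, unless its axis overlaps a reversed translate for more than one period. This constant is optimal for every $d$.
\end{abstract}

\section{Introduction}

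In this paper we give lower bounds for the stable commutator length ($\scl$) of elements that act hyperbolically on CAT(0) cube complexes. Our aim is to assume as little as possible about the action, and to obtain constants that cannot be improved.

The starting point is a theorem of Fern\'os, Forester and Tao \cite{FFT}. They call an action of $G$ on a CAT(0) cube complex $X$ \emph{RAAG-like} if it is without inversion and has the following three properties.
\begin{enumerate}[label=(\roman*)]
\item No half-space is transverse to one of its translates.\label{c1}
\item If $H$ and $H'$ are tightly nested, then $H$ is not transverse to any translate of $H'$.\label{c2}
\item No half-space $H$ is tightly nested with a translate of its complement $\bH$.\label{c3}
\end{enumerate}
These exclude self-crossing, inter-osculation and direct self-osculation of hyperplanes, as in the special cube complexes of Haglund and Wise \cite{HW}. The main theorem of \cite{FFT} says that $\scl(g)\geq 1/24$ for all hyperbolic elements of a RAAG-like action.

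Heuer \cite{Heuer} later proved the sharp bound $1/2$ for right-angled Artin groups. His result gives $1/2$ for all RAAG-like actions. Indeed, by \ref{c1} and \ref{c3} an element that stabilizes a cube acts trivially on $X$, so the image of $G$ in $\operatorname{Aut}(X)$ is the fundamental group of a special cube complex, and embeds in a right-angled Artin group. This embedding depends on \ref{c2}. Our first theorem says that the bound does not.

\begin{introthm}\label{Thm:Half}
Let $G$ act without inversion on a CAT(0) cube complex, and suppose that \ref{c1} and \ref{c3} hold. Then every hyperbolic element $g\in G$ satisfies $\scl(g)\geq 1/2$.
\end{introthm}

Applying this to a group of deck transformations (see \cite[Remark 7.4]{FFT} for the dictionary) gives the following.

\begin{introcor}\label{Cor:Clean}
Let $G$ be the fundamental group of a non-positively curved cube complex whose hyperplanes are embedded, are two-sided, and do not directly self-osculate. Then $\scl(g)\geq 1/2$ for all $g\neq 1$.
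\end{introcor}

Corollary \ref{Cor:Clean} cannot be deduced from Heuer's theorem by monotonicity. In Section \ref{Sec:Facing} we give a compact square complex to which it applies, and a non-trivial $g\in[G,G]$ that is killed by every homomorphism to a right-angled Artin group.

The constant $1/2$ is attained by commutators in free groups, and each of the three hypotheses of Theorem \ref{Thm:Half} is needed. Consider the group generated by the reflections of $\R$ in the half-integers, the group generated by the reflections in the integers, and the group $\Z^2\rtimes\Z/2$ acting on $\R^2$ by translations and the exchange of coordinates. The first has inversions, the second violates \ref{c3}, and the third violates \ref{c1}. Each satisfies the other two hypotheses and contains a hyperbolic element that is conjugate to its inverse, and so has $\scl$ zero.

Beyond Theorem \ref{Thm:Half}, then, a bound has to measure how badly the hypotheses fail. Following \cite{FFT}, call an action \emph{non-transverse} if it is without inversion and satisfies \ref{c1}. A \emph{facing pair} is an ordered pair of half-spaces $(H,K)$ with $H\subsetneq\bK$. It is \emph{tight} if $H$ and $\bK$ are tightly nested. Its \emph{order} is the least $q\geq1$ for which there are half-spaces
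\[
H_0,\ H_1,\ \dots,\ H_q=H_0
\]
such that each $(H_i,H_{i+1})$ is a $G$--translate of $(H,K)$. The order is $\infty$ if there is no such $q$. In a pair of finite order, $K$ is a translate of $H$. So \ref{c3} implies that all tight facing pairs have infinite order, and Theorem \ref{Thm:Half} follows from the case $n=\infty$ of the next result.

\begin{introthm}\label{Thm:Order}
Let $G$ act non-transversely on a CAT(0) cube complex, let $g\in G$ be hyperbolic, and let $2\leq n\leq\infty$. Suppose that every tight facing pair whose two hyperplanes cross an axis of $g$ has order at least $n$. Then
\[
\scl(g)\ \geq\ \frac12-\frac1n .
\]
This bound is attained for every $n$.
\end{introthm}

So far the complex may have infinite dimension. Our last result concerns arbitrary actions in finite dimension. For a hyperbolic element $g$, let $\ell_g$ be its translation length. Let $r_g$ be the supremum, over $h\in G$, of the number of hyperplanes that an axis of $g$ and its $h$--translate cross in opposite directions.

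\begin{introthm}\label{Thm:General}
Let $G$ be any group acting on a CAT(0) cube complex of dimension at most $d$. Then every hyperbolic element $g\in G$ satisfies
\[
\scl(g)\ \geq\ \frac{1}{4d(2d+1)}\cdot\frac{\ell_g}{r_g}.
\]
In particular, $\scl(g)\geq 1/(4d(2d+1))$ whenever $r_g\leq\ell_g$. For every $d\geq1$, the constant is optimal in both statements.
\end{introthm}

Thus $\scl(g)>0$ as soon as $r_g$ is finite. The theorem does not assert a spectral gap for $G$, since $r_g/\ell_g$ may be unbounded.

\subsection*{Related results}

The bound $1/2$ for free groups is due to Duncan and Howie \cite{DH}. For right-angled Artin groups, the argument of \cite{FFT} was simplified by F\"ohn \cite{Fohn}, and Forester, Soroko and Tao \cite{FST} obtained $1/20$ in dimension two. Other proofs of Heuer's theorem were given by Chen and Heuer \cite{CH} and by Marchand \cite{Marchand}.

For trees, Theorem \ref{Thm:Order} is a theorem of Chen and Heuer \cite{CH}, which extends results of Chen \cite{Chen} and Ivanov--Klyachko \cite{IK} on free products. Our notion of order is a geometric form of their order of an element relative to a subgroup.

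For trees, the second statement of Theorem \ref{Thm:General} is the sharp bound $1/12$ of Clay, Forester and Louwsma for well-aligned elements \cite[Theorem 6.9]{CFL}. Their proof uses counting quasimorphisms. The cubical versions of these require an extra hypothesis: a non-transverse action in \cite{FFT}, and a bound on the length of staircases in \cite{BFL}.

Our proof of Theorem \ref{Thm:General} requires counting arcs in a surface when no $d+1$ of their lifts pairwise cross. Beeker and Lazarovich \cite{BL} showed that the number of homotopy classes of such arcs is bounded in terms of $d$ and the surface. Systems of this kind are also studied as multitriangulations of surfaces; see \cite{STYZ}. For a polygon the exact bound is due to Capoyleas and Pach \cite{CP}, and we derive the estimate that we need from theirs.

\subsection*{Methods}

We work with surfaces throughout, and do not construct explicit quasimorphisms. If $g^N$ is a product of $k$ commutators, then the hyperplanes of $X$ determine a system of arcs in a surface of genus $k$, and the problem is to show that $k$ is large.

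In a non-transverse action, each orbit of hyperplanes is dual to a tree. The argument of Chen and Heuer applies to this tree, provided that adjacent edges along the axis form pairs of large order. The corresponding hyperplanes may be far apart in $X$, so our hypothesis says nothing about them directly. The new step is the Descent Lemma (Lemma \ref{Lem:Descent}). If a facing pair has finite order and some hyperplane lies between its members, then the tree dual to the orbit of \emph{that} hyperplane yields a closer pair whose order is no larger.

For a general action the arcs cross one another. We would like to follow two adjacent arcs until they part, and to bound the number of partings by the Euler characteristic, as in \cite{Culler,FST}. To make sense of adjacency, we sort the arcs crossing a given transversal into at most $d$ piles, as in patience sorting \cite{AD}. The Collapsing Lemma (Lemma \ref{Lem:Collapse}) shows that each pile can be pinched to a point without creating $d+1$ crossing arcs. This reduces the count to a single polygon.

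\subsection*{An outline of the paper}

Section \ref{Sec:Prelim} fixes notation and constructs the system of arcs. In Section \ref{Sec:Facing} we prove the Descent Lemma and give the example mentioned above. Section \ref{Sec:Chords} deals with chords of a circle. In Section \ref{Sec:Arcs} we count arcs in a surface and show that the count is asymptotically exact. Theorems \ref{Thm:Order} and \ref{Thm:General} are proved in Section \ref{Sec:Proofs}.

\section{Preliminaries}\label{Sec:Prelim}

We refer to \cite{scl} for stable commutator length and to \cite{Sageev,Haglund} for cube complexes.

\subsection*{Stable commutator length}

For $g\in[G,G]$, let $\cl(g)$ be the least number of commutators with product $g$, and put $\cl(g)=\infty$ for other $g$. Then
\[
\scl(g)=\inf_{N\geq1}\frac{\cl(g^N)}{N}.
\]

\subsection*{CAT(0) cube complexes}

Each hyperplane of a CAT(0) cube complex $X$ divides the vertex set into two \emph{half-spaces} $H$ and $\bH$, and we denote the hyperplane by $\partial H$. A half-space spans a connected subgraph of $X$. Half-spaces $H$ and $K$ are \emph{transverse} if each of $H,\bH$ meets each of $K,\bK$. A pairwise transverse family has at most $\dim X$ members. If $H\subsetneq K$, then only finitely many half-spaces lie strictly between them. If none does, $H$ and $K$ are \emph{tightly nested}.

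All actions are by cubical automorphisms. An \emph{inversion} is an element taking some $H$ to $\bH$. If the action is non-transverse, then the hyperplanes in one orbit are disjoint. They are the edges of a \emph{dual tree} $T$, whose vertices are the components of their complement in $X$. There is an equivariant surjection $\pi$ from the vertices of $X$ to those of $T$, which takes adjacent vertices to adjacent or equal ones.

An element $g$ is \emph{hyperbolic} if it preserves a bi-infinite combinatorial geodesic $L$, called an \emph{axis}, and translates it by some $\ell_g>0$. In an action without inversion, every element that fixes no vertex is hyperbolic \cite{Haglund}. Orient $L$ in the direction of translation. Let $A_g^+$ be the set of half-spaces that $L$ enters, let $A_g^-$ be the set of their complements, and let $A_g=A_g^+\cup A_g^-$. These sets do not depend on the choice of $L$, and
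\[
r_g=\sup_{h\in G}\,\bigl|A_g^+\cap hA_g^-\bigr|.
\]

\subsection*{Surfaces and dual arcs}

Let $S$ be the compact oriented surface of genus $k\geq1$ with one boundary component, and let $F=\pi_1S$. We obtain $S$ from a polygon with $4k+1$ sides by identifying $4k$ of the sides in the standard pattern. The remaining side becomes $\partial S$, and all corners become one point of $\partial S$. The universal cover $\tS$ is tiled by copies of the polygon, and the dual graph of this tiling is a tree. We call the components of $\partial\tS$ \emph{boundary lines}. They are oriented, and $F$ permutes them transitively.

\begin{lemma}\label{Lem:Dual}
Let $g$ be hyperbolic with axis $L$, and suppose that $g^N$ is a product of $k$ commutators, where $N\geq1$. Then there are a homomorphism $\rho\colon F\to G$, taking the boundary element to $g^N$, and an $F$--invariant family of properly embedded compact \emph{dual arcs} in $\tS$, with pairwise distinct endpoints, such that the following hold.
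\begin{enumerate}[label=\textup{(\arabic*)}]
\item The co-oriented dual arcs are labeled $\rho$--equivariantly by half-spaces, and opposite co-orientations have complementary labels.
\item Distinct dual arcs that meet have transverse labels.
\item Along the boundary line preserved by the boundary element, the labels of the successive arcs, co-oriented by the direction of the line, are the half-spaces successively entered by $L$.
\end{enumerate}
In particular there are $N\ell_g/2$ orbits of dual arcs, and each dual arc joins two different boundary lines.
\end{lemma}

\begin{proof}
The expression for $g^N$ defines $\rho$. Choose a vertex $x\in L$, and map the $1$--skeleton of the tiling $\rho$--equivariantly to $X$, taking sides to edge paths and the boundary side of the base tile to the segment of $L$ from $x$ to $g^Nx$. The boundary of the base tile becomes a closed edge path, which bounds a disk diagram in $X$. The dual curves of this diagram \cite{Sageev} match the edges of the path in pairs. Matched edges cross the same hyperplane in opposite directions. If two pairs are interlaced, then their dual curves cross in a square, so their hyperplanes are transverse.

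View the tile as a round disk, and join the midpoints of matched edges by straight segments, labeled by the corresponding half-spaces. The $F$--translates of these segments fit together across the sides of the tiles, with consistent labels. The resulting curves are embedded, since segments that cross have transverse labels. They project to finitely many arcs and closed curves in $S$, and we keep the ones that project to arcs. Properties (1)--(3) hold by construction. There are $N\ell_g$ endpoints on $\partial S$. Since $L$ crosses no hyperplane twice, no arc has both ends on one boundary line.
\end{proof}

Note that the orientation of $\partial\tS$ induces opposite co-orientations at the two ends of a dual arc.

\section{Facing pairs and their orders}\label{Sec:Facing}

In this section we show that, for a non-transverse action, the orders of all facing pairs are controlled by the orders of the tight ones.

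\begin{lemma}[Descent Lemma]\label{Lem:Descent}
Suppose that the action is non-transverse, and let $(H,K)$ be a facing pair of finite order $q$ that is not tight. Then there is a facing pair $(H',K')$ of order at most $q$ with $H\subsetneq H'$ and $K\subseteq K'$.
\end{lemma}

\begin{proof}
Choose half-spaces $H_i$, $i\in\Z/q$, such that $(H_0,H_1)=(H,K)$ and every $(H_i,H_{i+1})$ is a translate of this pair. Choose a half-space $W$ with $H\subsetneq W\subsetneq\bK$, and let $T$ be the tree dual to the orbit of $\partial W$. The set $\pi(H_i)$ is the vertex set of a subtree $Y_i$ of $T$. The subtrees $Y_0$ and $Y_1$ are separated by the edge corresponding to $\partial W$. Hence the shortest path from $Y_i$ to $Y_{i+1}$ has length $m\geq1$, independent of $i$.

Let $\mu_i$ be the midpoint of this path, and let $U_i$ and $V_i$ be the components of $T-\{\mu_i\}$ containing $Y_i$ and $Y_{i+1}$ respectively. Then $U_i\neq V_i$, and $(U_i,V_i)$ is a translate of $(U_0,V_0)$. Moreover $V_i=U_{i+1}$ whenever $\mu_i=\mu_{i+1}$.

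Fix a vertex $o\in T$, and call $i$ \emph{extreme} if $\dist(o,\mu_i)$ is as large as possible. We claim that if $i$ is extreme and $o\notin V_i$, then $\mu_{i+1}=\mu_i$. In this situation the shortest path from $o$ to $Y_{i+1}$ passes through $\mu_i$, so
\[
\dist(o,\mu_i)+\frac m2\ =\ \dist(o,Y_{i+1})\ \leq\ \dist(o,\mu_{i+1})+\frac m2\ \leq\ \dist(o,\mu_i)+\frac m2 .
\]
Equality holds throughout. Thus $\mu_{i+1}$ lies on the same shortest path, at the same distance from $o$ as $\mu_i$, which proves the claim. In the same way, if $i$ is extreme and $o\notin U_i$, then $\mu_{i-1}=\mu_i$.

If all the midpoints coincide, put $a=0$ and $b=q-1$. Otherwise, let $a,a+1,\dots,b$ be a maximal run of consecutive extreme indices with a common midpoint. In both cases $V_b=U_a$. In the second case this is because both components contain $o$, by the claim. So
\[
U_a,\ U_{a+1},\ \dots,\ U_b,\ U_a
\]
is a closed sequence with at most $q$ steps, and each step is a translate of $(U_0,V_0)$. In particular $V_0$ is a translate of $U_0$. As there are no inversions, $\mu_0$ is not the midpoint of an edge, and so it is a vertex.

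It follows that $H'=\pi^{-1}(U_0)$ and $K'=\pi^{-1}(V_0)$ form a facing pair of order at most $q$, with $H\subseteq H'$ and $K\subseteq K'$. Suppose that $H'=H$. Then $\mu_0$ is adjacent to $Y_0$, so $m=2$. Also $\partial H$, and hence its translate $\partial K$, is in the orbit of $\partial W$. But then $\partial H$, $\partial W$ and $\partial K$ are three distinct edges separating $Y_0$ from $Y_1$, a contradiction.
\end{proof}

\begin{corollary}\label{Cor:AllPairs}
Under the hypotheses of Theorem \ref{Thm:Order}, every facing pair $(H,K)$ with $H,K\in A_g$ has order at least $n$.
\end{corollary}

\begin{proof}
If not, choose a counterexample with as few half-spaces between $H$ and $\bK$ as possible. It is not tight, so Lemma \ref{Lem:Descent} provides a pair $(H',K')$. The axis meets both $H$ and $K$, so it crosses $\partial H'$ and $\partial K'$. Thus $(H',K')$ is a counterexample with fewer half-spaces in between.
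\end{proof}

\subsection*{An example}

The following example is not used in the proofs. It shows that Corollary \ref{Cor:Clean} reaches elements that right-angled Artin groups do not detect.

\begin{proposition}\label{Prop:Example}
There is a compact square complex $D$ satisfying the hypotheses of Corollary \ref{Cor:Clean}, and a non-trivial element of the commutator subgroup of $\pi_1D$ that is killed by every homomorphism to a right-angled Artin group.
\end{proposition}

\begin{proof}
Start with vertices $1,\dots,8$ and the following labeled, directed edges:
\[
\begin{array}{ll}
a:\ 2\to1,\ 1\to5, & b:\ 3\to2,\ 6\to1,\\
c:\ 1\to2,\ 2\to7, & e:\ 4\to1,\ 8\to2,\\
u:\ 1\to3,\ 2\to4,\ 5\to6,\ 7\to8,\quad & t:\ 1\to2,\ 2\to7,\ 3\to4,\ 4\to8,\ 5\to1,\ 6\to3 .
\end{array}
\]
Write $x_{ij}$ for the edge from $i$ to $j$ with label $x$. Write $t_i$ for the $t$--edge leaving $i$, and $i'$ for its terminal vertex. For each of the seven edges $x_{ij}$ in the list
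\[
a_{15},\ u_{56},\ b_{61};\qquad c_{12},\ u_{24},\ e_{41};\qquad u_{13},
\]
attach a square along $x_{ij}\,t_j\,x_{i'j'}^{-1}\,t_i^{-1}$. Call the result $Z$. At each vertex there is at most one incoming and one outgoing edge with a given label. So a square is determined by any of its corners, the links are simple bipartite graphs, and $Z$ is non-positively curved.

Let $Y$ be the subgraph consisting of $t_3$ and all edges not labeled $t$, except for $u_{13}$ and $u_{24}$. It is connected and contains every vertex. The edge $t_3$ lies in just one square, where it is adjacent to $u_{13}$ and $u_{24}$. Hence no two edges of $Y$ form the corner of a square, and $Y$ is locally convex. Therefore $C=\pi_1Y$ injects into $A=\pi_1Z$, and each component of the preimage of $Y$ in $\widetilde Z$ is convex. We have $C\neq A$, for otherwise this preimage would be a proper convex subcomplex containing every vertex.

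Next we check that $H_1(Z,Y;\Z)=0$. Adding the boundaries of the first three squares gives $u_{13}=0$, and adding those of the next three gives $u_{24}=0$. Each square then gives $t_i=t_j$. The seven listed edges form a connected graph on $\{1,\dots,6\}$, and $t_3=0$, so all the $t_i$ vanish. Thus $C$ surjects onto the abelianization of $A$, and hence onto every nilpotent quotient of $A$.

Now let $D=(Z\times\{0,1\})\cup(Y\times[0,1])$, with the new edges directed from $0$ to $1$ and given a new label. Each link gains one vertex, which is joined to pairwise non-adjacent vertices, so $D$ is non-positively curved. Opposite sides of a square have the same label and direction, and adjacent sides have different labels. So hyperplanes are embedded and two-sided. They do not directly self-osculate, since no two edges with the same label have the same initial vertex or the same terminal vertex.

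The group $\pi_1D$ is the double $A*_CA$. Choose $w\in A-C$ and let $w_0,w_1$ be its two copies. Then $g=w_0w_1^{-1}$ is non-trivial. A homomorphism from $\pi_1D$ to a nilpotent group $Q$ gives a homomorphism $A\to Q\times Q$ taking $C$ into the diagonal. Since $A$ and $C$ have the same image, $g$ maps trivially to $Q$. In particular $g$ lies in the commutator subgroup. Right-angled Artin groups are residually nilpotent \cite{DK}, which completes the proof.
\end{proof}

\section{Chords and depth}\label{Sec:Chords}

A \emph{chord} of an oriented circle is a pair of distinct points, called its ends. Two chords \emph{cross} if their four ends are distinct and interlaced. A family of chords is a \emph{$d$--family} if no $d+1$ of them pairwise cross. Different members of a family may share ends, or even coincide. We will use the following result.

\begin{theorem}[Capoyleas--Pach \cite{CP}]\label{Thm:CP}
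A $d$--family of distinct chords with ends in a set of $m\geq2d+1$ points has at most $2dm-d(2d+1)$ members.
\end{theorem}

Throughout this section, $I_1,\dots,I_M$ are disjoint open intervals of the circle, in cyclic order, with $M\geq3$. We fix a finite $d$--family $\cC$ in which every chord has its ends in two different intervals.

Let $I$ be one of the intervals. Both $I$ and its complement are linearly ordered by the orientation of the circle. If $\alpha\in\cC$ has an end in $I$, call this end $s(\alpha)$ and the other end $t(\alpha)$. For two such chords, write
\[
\alpha\prec_I\beta\quad\text{if}\quad s(\alpha)<s(\beta)\ \text{ and }\ t(\alpha)<t(\beta).
\]
This is a partial order, and two chords are comparable exactly when they cross. For chords joining $I$ to another of the intervals $J$, the orders $\prec_I$ and $\prec_J$ agree.

\begin{definition}
The \emph{depth} $\delta_I(\alpha)\in\{1,\dots,d\}$ is the largest size of a $\prec_I$--chain whose last member is $\alpha$.
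\end{definition}

Chords of equal depth do not cross, and a chord of depth $a$ has a predecessor of each depth less than $a$.

\begin{lemma}\label{Lem:Chain}
Suppose that $\alpha_1,\dots,\alpha_p$ each have an end in $I$, and that
\[
\delta_I(\alpha_1)<\dots<\delta_I(\alpha_p)\quad\text{and}\quad t(\alpha_1)<\dots<t(\alpha_p).
\]
Then $\cC$ contains a chain $\beta_1\prec_I\dots\prec_I\beta_p=\alpha_p$ with $t(\beta_1)\geq t(\alpha_1)$.
\end{lemma}

\begin{proof}
Starting from $\beta_p=\alpha_p$, we construct $\beta_i$ by downward induction, so that $\delta_I(\beta_i)=\delta_I(\alpha_i)$ and $t(\beta_i)\geq t(\alpha_i)$. Given $\beta_{i+1}$, choose $\beta\prec_I\beta_{i+1}$ of depth $\delta_I(\alpha_i)$. If $t(\beta)\geq t(\alpha_i)$, put $\beta_i=\beta$. Otherwise, since $\beta$ and $\alpha_i$ are incomparable, we have $s(\alpha_i)\leq s(\beta)<s(\beta_{i+1})$. Also $t(\alpha_i)<t(\alpha_{i+1})\leq t(\beta_{i+1})$. So $\alpha_i\prec_I\beta_{i+1}$, and we put $\beta_i=\alpha_i$.
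\end{proof}

Choose points $x_1<\dots<x_d$ in $I$. To \emph{collapse} $\cC$ at $I$ is to move each end $s(\alpha)\in I$ to the point $x_{\delta_I(\alpha)}$. We keep the names of the chords.

\begin{lemma}[Collapsing Lemma]\label{Lem:Collapse}
Let $\cC'$ be obtained by collapsing $\cC$ at $I$. Then:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\cC'$ is a $d$--family;
\item for each of the other intervals $J$, the function $\delta_J$ is the same for $\cC'$ as for $\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a set of chords that pairwise cross in $\cC'$. If none has an end in $I$, they also cross in $\cC$. Otherwise, those with an end in $I$ can be listed as $\alpha_1,\dots,\alpha_p$ so as to satisfy the hypothesis of Lemma \ref{Lem:Chain}. Each of the remaining chords has one end before $t(\alpha_1)$ and one end after $t(\alpha_p)$. It therefore crosses every chord $\beta_i$ given by that lemma. Replacing the $\alpha_i$ by the $\beta_i$, we get a set of the same size whose members pairwise cross in $\cC$. This proves (1).

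For (2), note that in a $\prec_J$--chain of either family, the members with an end in $I$ form a consecutive block $\alpha_1,\dots,\alpha_p$. Their comparisons with the other members do not depend on where in $I$ their ends lie. For a chain of $\cC$, the depth $\delta_I$ increases along the block, so the chain is still a chain in $\cC'$. For a chain of $\cC'$, the block satisfies the hypothesis of Lemma \ref{Lem:Chain}. The ends $t(\beta_i)$ lie between $t(\alpha_1)$ and $t(\alpha_p)$, and in particular in $J$. So replacing the block by $\beta_1,\dots,\beta_p$ gives a $\prec_J$--chain of $\cC$ with the same size and the same last member.
\end{proof}

From now on, assume that the ends of the chords of $\cC$ are all distinct, and write $\delta_i=\delta_{I_i}$. The \emph{pile} $(i,a)$ is the set of chords with an end in $I_i$ and with $\delta_i=a$, ordered by their ends in $I_i$. Two consecutive members of such a pile are \emph{neighbors at $I_i$}. Each chord belongs to exactly two piles, and this pair of piles is its \emph{type}. A \emph{split} consists of an index $i$ and a pair of neighbors at $I_i$ having different types.

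\begin{proposition}\label{Prop:Splits}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If two chords joining $I_i$ to $I_j$ have the same type and are neighbors at $I_i$, then they are neighbors at $I_j$.
\item There are at most $(M-2)\,d(2d+1)$ splits.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that the chords of a given type $\{(i,a),(j,b)\}$ are consecutive in the pile $(i,a)$. Let $\alpha,\alpha'$ have this type, and let $\beta$ lie between them in that pile. As $\beta$ crosses neither of them, its other end lies between theirs, in $I_j$. After collapsing at $I_i$, the three chords share an end. Among chords with a common end outside $I_j$, the depth $\delta_j$ is a non-decreasing function of the end in $I_j$, because a predecessor of an earlier chord is a predecessor of a later one. By Lemma \ref{Lem:Collapse}(2), it follows that $\delta_j(\beta)=b$, as required.

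The same holds in the pile $(j,b)$. The two piles induce opposite orders on the chords of this type, since these chords do not cross. This proves (1).

Let $B$ be the number of types that occur, and $P$ the number of non-empty piles. By the first paragraph, a pile in which $v\geq1$ types occur contributes $v-1$ splits. So there are $2B-P$ splits.

Collapse at $I_1,\dots,I_M$ in turn. By Lemma \ref{Lem:Collapse}, each step uses the original depths, and the final result is a $d$--family. After deleting repetitions it consists of $B$ chords, one for each type, on $m=Md$ points $(i,a)$ arranged around the circle in lexicographic order. Define the \emph{length} of a chord on these points to be the number of steps between its ends, going the shorter way around.

Each of $d+1$ pairwise crossing chords has at least $d$ of the points on either side of it, and so has length greater than $d$. We can therefore add all $dm$ chords of length at most $d$ and still have a $d$--family. By Theorem \ref{Thm:CP}, at most $dm-d(2d+1)$ types have length greater than $d$.

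A type of length at most $d$ has the form $\{(i,a),(i+1,b)\}$ with $b\leq a$, where $i+1$ is read modulo $M$. Let $\alpha\in\cC$ have this type. The interval $I_{i+1}$ comes first in the complement of $I_i$, so every $\prec_{I_i}$--predecessor of $\alpha$ also joins $I_i$ to $I_{i+1}$. A $\prec_{I_i}$--chain ending at $\alpha$ is thus a $\prec_{I_{i+1}}$--chain, and $b\geq a$. Hence $b=a$, and there are at most $P$ types of length at most $d$.

Thus $B\leq dm-d(2d+1)+P$. Since $P\leq m$, we conclude that
\[
2B-P\ \leq\ (2d+1)m-2d(2d+1)\ =\ (M-2)\,d(2d+1).\qedhere
\]
\end{proof}

\section{Counting arcs in a surface}\label{Sec:Arcs}

Let $S$, $F$ and $k$ be as in Section \ref{Sec:Prelim}, and give $S$ a hyperbolic metric with geodesic boundary. Adding its ideal points to $\tS$ gives a closed disk. An \emph{orthogeodesic} is the common perpendicular of two distinct boundary lines, and we regard it as a chord of this disk. Distinct orthogeodesics have no end in common. They cross exactly when their four boundary lines are distinct and interlaced. In that case, any two arcs joining the same two pairs of lines must meet.

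\begin{proposition}\label{Prop:Upper}
Let $\cA$ be an $F$--invariant $d$--family of orthogeodesics, consisting of $E<\infty$ orbits. Then $E\leq 2k\,d(2d+1)$.
\end{proposition}

\begin{proof}
Arrange that no corner of the tiling of $\tS$ is an end of a member of $\cA$. Say that $\alpha\in\cA$ \emph{passes through} a side $\sigma$ of the tiling if the ends of $\sigma$ separate the ends of $\alpha$ on the circle. Since the tiles form a tree, the sides that $\alpha$ passes through form a finite sequence. It runs from the boundary side containing one end of $\alpha$ to the boundary side containing the other, and consecutive terms are sides of a common tile. As $F$ acts freely on the sides and $E$ is finite, only finitely many members of $\cA$ pass through a given side.

The $M=4k+1$ corners of a tile divide the circle into open intervals $I_1,\dots,I_M$, one for each side. Section \ref{Sec:Chords} applies to the members of $\cA$ with ends in two different intervals. The definition of $\prec_I$ is symmetric in $I$ and its complement. So the depths and the pairs of neighbors at an interior side are the same for the two tiles that contain it. Since $F$ is transitive on tiles, Proposition \ref{Prop:Splits}(2) shows that there are at most $(4k-1)\,d(2d+1)$ orbits of splits.

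Fix a boundary side $\sigma_0$. No element of $F$ reverses an orthogeodesic, so exactly $2E$ members of $\cA$ end on $\sigma_0$. No two of them cross. They therefore form one pile, with $2E-1$ pairs of neighbors. Follow such a pair away from $\sigma_0$. If its members enter a tile as neighbors and have the same type there, then they leave through the same side as neighbors, by Proposition \ref{Prop:Splits}(1). This cannot continue until they reach a boundary side, since they would then join the same two boundary lines. So the pair arrives at a split.

The split determines the pair. It also determines $\sigma_0$, which is found by following either chord backwards from the side of the split. As $\sigma_0$ has trivial stabilizer, different pairs arrive at splits in different orbits. Hence $2E-1\leq(4k-1)\,d(2d+1)$, and the result follows.
\end{proof}

The next proposition shows that this estimate is asymptotically exact in large genus.

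\begin{proposition}\label{Prop:Lower}
Let $k=k_0+d$, where $k_0\geq1$. Then $\tS$ contains an $F$--invariant $d$--family of orthogeodesics with a finite number $E\geq 2k_0\,d(2d+1)-2d^2$ of orbits.
\end{proposition}

\begin{proof}
Let $S_0$ have genus $k_0$ and one boundary component. Cut its polygon into triangles by diagonals. This gives a triangulation of $S_0$ with one vertex, $6k_0-2$ interior edges and $4k_0-1$ triangles. Its lift to $\tS_0$ is simplicial and has all of its vertices on the boundary. All choices in the next paragraph are made equivariantly.

Replace each vertex $v$ of $\tS_0$ by $d$ nearby \emph{marked points} $v_1,\dots,v_d$, in this order along the boundary line. Over each interior edge $uv$, take the $d^2$ chords $u_iv_j$. In each triangle select one side that is an interior edge. If the triangle has vertices $u,v,w$ in cyclic order and $uv$ is selected, discard the chords $u_iv_j$ with $j>i$. The number of orbits of chords that remain is
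\[
E\ \geq\ (6k_0-2)d^2-(4k_0-1)\frac{d(d-1)}2\ \geq\ 2k_0\,d(2d+1)-2d^2 .
\]

We claim that they form a $d$--family. Crossing chords lie over edges with a common vertex. So a pairwise crossing set lies either over edges that all contain one vertex $v$, or over the three sides of a triangle. In the first case its members have distinct ends among $v_1,\dots,v_d$, so there are at most $d$ of them. In the second case the set includes a chord $u_iv_j$ over the selected side, with $j\leq i$. Of the $3d$ marked points of the triangle, only $(d-i)+(j-1)\leq d-1$ lie between $u_i$ and $v_j$. The other members of the set have distinct ends among these points, so again there are at most $d$ members.

The marked points divide $\partial S_0$ into $d$ intervals. In each of them, form the boundary connected sum with a one-holed torus $\Sigma$. The result is $S$. Its universal cover is a tree of copies of $\tS_0$ and $\widetilde\Sigma$, glued along intervals. Translating by $F$, we place our chords in every copy of $\tS_0$.

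A boundary line of $\tS$ runs through this tree without backtracking, and passes exactly one marked point in each copy of $\tS_0$ that it visits. Two distinct boundary lines visit at most one copy of $\tS_0$ in common. Otherwise both would traverse some copy of $\widetilde\Sigma$ between the same two gluing intervals, and only one segment of $\partial\widetilde\Sigma$ does so. It follows that each chord joins two distinct boundary lines, and that distinct chords join distinct pairs of lines. We obtain $E$ orbits of orthogeodesics. If two of these cross, then the corresponding chords lie in the same copy of $\tS_0$ and cross there. So the orthogeodesics form a $d$--family.
\end{proof}

\section{Proofs of the main theorems}\label{Sec:Proofs}

For both lower bounds we may suppose that $g^N$ is a product of $k$ commutators for some $N\geq1$, and we must bound $k/N$ from below. Here $k\geq1$, since $g$ has infinite order. Let $S$, $\rho$ and the dual arcs be given by Lemma \ref{Lem:Dual}.

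\subsection*{Non-transverse actions}

Given Corollary \ref{Cor:AllPairs}, what remains is the weight argument of Chen \cite{Chen} and Chen--Heuer \cite{CH}, which we include in full.

\begin{proof}[Proof of Theorem \ref{Thm:Order}]
Fix the orbit of one hyperplane that crosses the axis of $g$. List the members of $A_g^+$ bounded by hyperplanes of this orbit as $H_i$, $i\in\Z$, in the order in which the axis enters them. Then $gH_i=H_{i+\lambda}$ for some $\lambda\geq1$. No two of the $H_i$ are transverse, so $H_i\supsetneq H_{i+1}$. By Corollary \ref{Cor:AllPairs}, each facing pair $(\bH_i,H_{i+1})$ has order at least $n$.

Keep only the dual arcs whose labels are bounded by hyperplanes of the chosen orbit. By Lemma \ref{Lem:Dual}(2) they are disjoint, so they project to $N\lambda/2$ disjoint embedded arcs in $S$. Number the endpoints around $\partial S$ by $1,\dots,\lambda$, repeated $N$ times, so that the points numbered $i$ correspond to translates of $H_i$. The two ends of an arc have different numbers, since otherwise $\bH_i$ would be a translate of $H_i$. Give the segment of $\partial S$ between two successive endpoints the number of its initial point.

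Cut $S$ along the arcs. The oriented boundary of each piece alternates between numbered segments and sides of arcs. Call a side of an arc \emph{ascending} if the segment after it has a larger number than the segment before it. Give weight $1-1/n$ to the ascending sides and weight $1/n$ to all others.

Consider an arc with ends numbered $a<b$. One of its sides leads from a segment numbered $b-1$ to one numbered $a$, and is not ascending. If $a>1$, the other side leads from $a-1$ to $b$, and is ascending. If $a=1$, it leads from $\lambda$ to $b$, and is not ascending. Exactly $N$ arcs have $a=1$. The total weight is therefore
\[
\frac{N\lambda}2-N\Bigl(1-\frac2n\Bigr).
\]

We claim that each piece that is a disk has weight at least $1$. If its segments do not all have the same number, then it has both an ascending and a non-ascending side, and the claim holds. Suppose instead that it has $q$ segments, all numbered $i$, and lift it to $\tS$. The labels at the two ends of the $j$th segment are $h_jH_i$ and $h_jH_{i+1}$ for some $h_j\in G$. A dual arc joins the end of this segment to the start of the next one, so
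\[
h_jH_{i+1}=h_{j+1}\bH_i\qquad(j\in\Z/q).
\]
Thus $(\bH_i,H_{i+1})$ has order at most $q$. So $n\leq q$, and the disk has weight $q/n\geq1$. This proves the claim.

The number of disks is thus at most the total weight. The other pieces have non-positive Euler characteristic, so
\[
1-2k\ =\ \chi(S)\ \leq\ \#\{\text{disks}\}-\frac{N\lambda}2\ \leq\ -N\Bigl(1-\frac2n\Bigr).
\]
Hence $k/N\geq1/2-1/n$, which proves the bound.

For $n=\infty$, equality holds for the commutator of two free generators. For finite $n$, let $\langle a,b\mid a^n,b^n\rangle$ act on its Bass--Serre tree. Every tight facing pair has order $n$ if its two edges lie on the axis of $ab$, and $\scl(ab)=1/2-1/n$ by \cite[Theorem 2.93]{scl}.
\end{proof}

\subsection*{Arbitrary actions}

\begin{proof}[Proof of Theorem \ref{Thm:General}]
Let $\cA$ be the set of orthogeodesics between those pairs of boundary lines that are joined by a dual arc. If $d+1$ of them crossed pairwise, then $d+1$ dual arcs would meet pairwise. Their labels would be pairwise transverse, which is impossible in dimension $d$. So $\cA$ is a $d$--family, and by Proposition \ref{Prop:Upper} it has at most $2k\,d(2d+1)$ orbits.

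Let $\Lambda$ be the boundary line of Lemma \ref{Lem:Dual}(3), and consider the dual arcs joining $f\Lambda$ to $f'\Lambda$, where $f,f'\in F$. When they are co-oriented by $f\Lambda$, their labels are distinct elements of $\rho(f)A_g^+\cap\rho(f')A_g^-$. So there are at most $r_g$ of them. Counting orbits of dual arcs gives
\[
\frac{N\ell_g}2\ \leq\ r_g\cdot2k\,d(2d+1),
\]
which is the required bound on $k/N$.

We turn to optimality. Take the surface $S$ of genus $k_0+d$ and the $E$ orbits of orthogeodesics from Proposition \ref{Prop:Lower}, with $k_0$ large. The orthogeodesics form a locally finite system of walls in $\tS$. Let $X_0$ be the dual CAT(0) cube complex \cite{Sageev,Nica}, with its action of $F$. Its hyperplanes correspond to the orthogeodesics, and are transverse exactly when these cross. So $\dim X_0\leq d$.

A boundary line crosses each wall at most once, and so it determines a combinatorial geodesic in $X_0$. This geodesic is convex, because the hyperplanes that it crosses are pairwise disjoint. Let $L$ be the one preserved by the boundary element $c\in F$, which translates it by $2E$. At most one orthogeodesic joins two given boundary lines. Therefore
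\begin{equation}\label{Eq:One}
\text{for $f\in F-\langle c\rangle$, at most one hyperplane of $X_0$ crosses both $L$ and $fL$.}
\end{equation}

Now adjoin a root of $c$. Let
\[
G=F*_{c=z^{2E}}\langle z\rangle ,
\]
and let $z$ act on $L$ as the unit translation. Take one copy $hX_0$ of $X_0$ for each coset $hF$, and one line $hL$ for each coset $h\langle z\rangle$. For every $h\in G$, glue $hL$ into $hX_0$ by the inclusion. The gluings follow the Bass--Serre tree of the amalgam and are along convex subcomplexes. By \cite[II.11.1]{BH}, the result is a CAT(0) cube complex $X$ in which each $hX_0$ is convex. It has dimension at most $d$, and $G$ acts on it. The element $z$ is hyperbolic, with axis $L$ and $\ell_z=1$.

We check that $r_z\leq1$. Powers of $z$ preserve $A_z^+$, so let $h\notin\langle z\rangle$. In the Bass--Serre tree, the path from $L$ to $hL$ begins $L$, $z^jX_0$, $z^jfL$ for some $j\in\Z$ and $f\in F-\langle c\rangle$. Every path in $X$ from $L$ to $hL$ meets $z^jfL$. Hyperplanes are connected, so one that crosses $L$ and $hL$ also crosses $z^jfL$. By \eqref{Eq:One} and the convexity of $z^jX_0$, there is at most one such hyperplane.

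Thus $r_z\leq\ell_z$. On the other hand, $z^{2E}=c$ is a product of $k_0+d$ commutators, so
\[
\scl(z)\ \leq\ \frac{k_0+d}{2E}\ \leq\ \frac{k_0+d}{4k_0\,d(2d+1)-4d^2}.
\]
The right side tends to $1/(4d(2d+1))$ as $k_0\to\infty$. So the constant cannot be increased in either statement of the theorem. The same is true among actions without inversion, since cubical subdivision removes inversions and doubles both $\ell_z$ and $r_z$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AD} D.~Aldous and P.~Diaconis, \emph{Longest increasing subsequences: from patience sorting to the Baik--Deift--Johansson theorem}, Bull. Amer. Math. Soc. \textbf{36} (1999), 413--432.

\bibitem{BL} B.~Beeker and N.~Lazarovich, \emph{Cubical accessibility and bounds on curves on surfaces}, arXiv:1701.01313.

\bibitem{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

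\bibitem{BFL} B.~Br\"uck, F.~Fournier-Facio and C.~L\"oh, \emph{Median quasimorphisms on CAT(0) cube complexes and their cup products}, arXiv:2209.05811.

\bibitem{scl} D.~Calegari, \emph{scl}, MSJ Memoirs \textbf{20}, Mathematical Society of Japan, 2009.

\bibitem{CP} V.~Capoyleas and J.~Pach, \emph{A Tur\'an-type theorem on chords of a convex polygon}, J. Combin. Theory Ser. B \textbf{56} (1992), 9--15.

\bibitem{Chen} L.~Chen, \emph{Spectral gap of scl in free products}, Proc. Amer. Math. Soc. \textbf{146} (2018), 3143--3151.

\bibitem{CH} L.~Chen and N.~Heuer, \emph{Spectral gap of scl in graphs of groups and $3$-manifolds}, arXiv:1910.14146.

\bibitem{CFL} M.~Clay, M.~Forester and J.~Louwsma, \emph{Stable commutator length in Baumslag--Solitar groups and quasimorphisms for tree actions}, Trans. Amer. Math. Soc. \textbf{368} (2016), 4751--4785.

\bibitem{Culler} M.~Culler, \emph{Using surfaces to solve equations in free groups}, Topology \textbf{20} (1981), 133--145.

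\bibitem{DK} G.~Duchamp and D.~Krob, \emph{The lower central series of the free partially commutative group}, Semigroup Forum \textbf{45} (1992), 385--394.

\bibitem{DH} A.~Duncan and J.~Howie, \emph{The genus problem for one-relator products of locally indicable groups}, Math. Z. \textbf{208} (1991), 225--237.

\bibitem{FFT} T.~Fern\'os, M.~Forester and J.~Tao, \emph{Effective quasimorphisms on right-angled Artin groups}, arXiv:1602.05637.

\bibitem{Fohn} P.~F\"ohn, \emph{A simplification of ``Effective quasimorphisms on right-angled Artin groups''}, arXiv:1907.13317.

\bibitem{FST} M.~Forester, I.~Soroko and J.~Tao, \emph{Genus bounds in right-angled Artin groups}, arXiv:1710.10542.

\bibitem{Haglund} F.~Haglund, \emph{Isometries of CAT(0) cube complexes are semi-simple}, arXiv:0705.3386.

\bibitem{HW} F.~Haglund and D.~Wise, \emph{Special cube complexes}, Geom. Funct. Anal. \textbf{17} (2008), 1551--1620.

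\bibitem{Heuer} N.~Heuer, \emph{Gaps in scl for amalgamated free products and RAAGs}, Geom. Funct. Anal. \textbf{29} (2019), 198--237.

\bibitem{IK} S.~Ivanov and A.~Klyachko, \emph{Quasiperiodic and mixed commutator factorizations in free products of groups}, Bull. Lond. Math. Soc. \textbf{50} (2018), 832--844.

\bibitem{Marchand} A.~Marchand, \emph{From letter-quasimorphisms to angle structures and spectral gaps for scl}, arXiv:2402.13856.

\bibitem{Nica} B.~Nica, \emph{Cubulating spaces with walls}, Algebr. Geom. Topol. \textbf{4} (2004), 297--309.

\bibitem{Sageev} M.~Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc. London Math. Soc. \textbf{71} (1995), 585--617.

\bibitem{STYZ} S.~Solotko, K.~Tung, M.~Yang and Y.~Zhang, \emph{Multitriangulations on the half-cylinder}, arXiv:2506.16598.

\end{thebibliography}

\end{document}
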